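# Random deaths and the life span of sexual age-structured populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the sexual Penna model show a longer life span when the Verhulst factor kills only the newborn (VB) than when it kills at all ages (VA). We prove that, in stationary infinite populations, the gap is exponential. With $L$ loci, one crossover and a fixed number of mutations per gamete, the life span grows like $\ln L$ under VA and like $L$ under VB. With free recombination and mutation rate $u$ per locus, the VB life span is asymptotic to $1/(u\ln(1/u))$. Linkage equilibrium is never assumed.

## I. Introduction

A simulated population has to be kept from growing without bound, and the usual device is to remove individuals at random. Sá Martins and Cebrat [1] found that the way this is done changes the genetics of the Penna model of ageing [2]. In their diploid sexual populations, with 32 loci, confining random deaths to the newborn gave a longer life and a shorter tail of fixed defects. Further simulations have compared the two rules [3] and varied the length of the genome [4]. They do not establish how the effect grows with the genome.

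Exact results are available for asexual populations. Following de Almeida *et al.* [5], Coe and Mao [6] solved the stationary equations under both rules. Their ceiling on the life span is about $1/u$ without random deaths of adults, and is logarithmic in $1/u$ at a given positive rate of such deaths. The solution rests on the longest-lived class reproducing itself, which is no longer the case when strands recombine. In life-history theory it is well understood that the ages at which density dependence acts affect the force of selection [7,8].

Recombination brings a further difficulty. Wachter, Evans and Steinsaltz [9] studied a continuum of loci held at linkage equilibrium. They showed that a constant mutation rate admits no equilibrium, because each "wall of death" produces an earlier one. A ceiling of the asexual kind therefore need not be attained, even in order of magnitude.

In this paper we prove upper and lower bounds of the same order for the sexual model of [1], with all correlations between loci retained. For free recombination we also find the exact leading term, which shows where the retreat of the wall stops when the loci are discrete. We know of no earlier results of this kind for the sexual Penna model. They are collected in Table I.

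## II. The Verhulst factor

The Verhulst factor is the death probability $V=N/N_{\max}$, where $N$ is the population size. Let $s$ be the probability of escaping random death in one time step, and $v$ the probability of escaping an additional test at birth. The two strategies are

$$\text{VA}:\quad s=1-V,\ v=1;\qquad\qquad \text{VB}:\quad s=1,\ v=1-V .$$

We use the deterministic equations for an infinite population, in which numbers are measured in units of $N_{\max}$. In a stationary state $V$ is a constant in $(0,1)$. It is an unknown of the problem, fixed by the balance of births and deaths.

## III. The Penna model

A genome is a pair of strands $x,y\in\{0,1\}^L$, where 1 marks a defect and 0 a wild allele. A locus is effective if both strands are defective there, or if one is and the locus is dominant. Let $D(x,y)$ be the position of the $T$-th effective locus, or $L+1$ if there is none. The individual can be alive only at ages $t<D$.

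Both sexes mature at age $R\ge1$. At each step, a mature female has $2b$ offspring, of random sex, by a random mature male. Each parent forms a gamete by copying a random set of loci from one strand and the rest from the other. This set has the same law as its complement. The two main cases are:

- *One crossover*, as in [1]: the cut is uniform over the $L-1$ gaps.
- *Free recombination*: each locus chooses its strand independently.

Mutation then sets some bits to 1. Either $M$ loci are drawn independently and uniformly, so that a given locus is hit with probability $u=1-(1-1/L)^M$, or each locus is hit independently with probability $u$.

Let $K(x,y;z)$ be the law of the gamete $z$, and $p$ the law of the strands of the newborn. Put

$$S_n=\sum_{t=R}^{n}s^t,\qquad W(x,y)=S_{D(x,y)-1},\qquad Z=\sum_{x,y}p(x)p(y)W(x,y).$$

The stationary number of adults with genome $(x,y)$ is proportional to $p(x)p(y)W(x,y)$. A *stationary state* is therefore a solution, with $\varepsilon=0$, of

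$$p(z)=\frac{1-\varepsilon}{Z}\sum_{x,y}p(x)p(y)W(x,y)K(x,y;z)+\varepsilon\,1_{\{z=0\}},\qquad bvZ=1. \tag{1}$$

Its *life span* $\omega$ is the largest value of $D-1$ that has positive probability. Under VB, $Z\le\omega$ is the mean number of breeding seasons of a newborn that passes the Verhulst test.

Since mutation is irreversible, fixing early defects by hand caps the life span for ever. Lower bounds must exclude such states, and this is the purpose of $\varepsilon$, an influx of perfect strands. We call a stationary state *robust* if it is a limit of solutions of (1) along a sequence $\varepsilon\downarrow0$. The device is borrowed from the construction of saturated equilibria [10].

For $\varepsilon>0$ we let the unknown $s$ (VA) or $v$ (VB) be any positive number. On the convex set $\{p(0)\ge\varepsilon\}$, the equation $bvZ=1$ determines it continuously, so Brouwer's theorem gives a solution of (1). In the settings of Theorems 2 and 3, the estimates below confine this unknown to a compact subset of $(0,1)$, uniformly in $\varepsilon$, once $u$ is small. Robust states then exist by compactness.

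Finally, define $\lambda>1$ by

$$\lambda^{R-1}(\lambda-1)=b,\qquad\text{that is,}\qquad b\sum_{t\ge R}\lambda^{-t}=1 .$$

Under VA we have $1/b=Z\le S_L$, so $s>1/\lambda$.

## IV. Analytical results

We first show that the asexual ceilings of [6] persist under any form of recombination.

**Theorem 1.** *For any recombination rule, threshold and set of dominant loci, and either mutation rule, every stationary state satisfies*

$$\omega\le R+T-2+\frac1u,\qquad\text{and, if } s<1,\qquad \omega\le R+T-1+\frac{\ln(1/u)}{\ln(1/s)} .$$

*Proof.* Let $j$ be the last locus at which the wild allele is present, with $j=0$ if there is none. Then $\omega\le j+T-1$, so we may assume $j>R$.

Let $W^-$ be the value of $W$ when locus $j$ is made defective on both strands. All later loci are effective. The change therefore lowers $D$ by at most one, and only to a value at least $j$. Since $S_n/S_{n-1}$ decreases with $n$,

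$$W^-\le W\le (S_j/S_{j-1})\,W^- .$$

For functions $H$ of the first $j-1$ bits, define

$$\mathcal BH(x)=Z^{-1}\sum_y p(y)W^-(x,y)\,E[H(z)\mid x,y,\ \text{locus } j\text{ copied from }x].$$

This operator preserves the class of nonnegative nonincreasing functions. Let $p_0$ be the restriction of $p$ to $\{x_j=0\}$. For $H$ in that class, (1) and the symmetry between the strands give

$$p(\mathcal BH)\le p(H),\qquad p_0(H)\le\theta\,p_0(\mathcal BH),\qquad \theta=(1-u)S_j/S_{j-1}.$$

The second inequality uses that conditioning on no mutation at $j$ can only add mutations elsewhere: under the $M$-draw rule, one redraws the hits at $j$.

Iterating from $H=1$ gives $0<p_0(1)\le\theta^k p(\mathcal B^k1)\le\theta^k$ for all $k$. Hence $\theta\ge1$, which reads $u\le s^j/S_j$. Now use $S_j\ge(j-R+1)s^j$ and $S_j\ge s^R$. ∎

From here on there is no dominance, as in the simulations of [1]. Two simple facts will be used for both recombination rules.

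**Lemma 1.** *(a) In a stationary state, let $x^*$ be the strand that is defective only at the fixed loci. With one crossover, some strand in the population agrees with $x^*$ on the first $L-1$ loci. With free recombination and independent mutation, $x^*$ itself is present.*

*(b) Let $n_0=\lfloor\frac12\log_\lambda(1/u)\rfloor$. If a VA solution of (1) has $Z\ge(1-O(\sqrt u))S_{n_0}$, then $\lambda s=1+O(\sqrt u)$. If moreover $\varepsilon=0$, then $\omega\le\log_\lambda(1/u)+O(1)$.*

*Proof.* (a) With positive probability, no mutation falls on the loci concerned. Suppose $x,y$ are present and form a fertile pair, meaning $D>R$. Both products of a crossover are then present, and again form a fertile pair. Successive crossovers, or one free recombination, produce the locuswise minimum $x\wedge y$. This strand has fewer than $T$ defects up to locus $R$, so it is fertile with every partner. Taking minima with each of the other strands in turn gives $x^*$.

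(b) Since $\lambda s>1$, we have $S_{n_0}\ge\lambda s\sum_{t=R}^{n_0}\lambda^{-t}=\lambda s(1-O(\sqrt u))/b$. Use $Z=1/b$, and then Theorem 1. ∎

We can now compare the two strategies in the model of [1].

**Theorem 2.** *Take one crossover and $M$ mutations per gamete, and let $L\to\infty$ with $R,T,M,b$ fixed. Robust states exist under both strategies, and every robust state satisfies*

$$\text{VA}:\qquad \log_\lambda L-\log_\lambda\ln L-O(1)\le\omega\le\log_\lambda L+O(1),$$

$$\text{VB}:\qquad \frac{(M+1)^{M+1}}{(M+2)^{M+2}}\,L-R\le Z\le\omega\le\frac LM+R+T-1 .$$

*The upper bounds hold for all stationary states.*

*Proof.* With probability at least $(1-n/L)^{M+1}$, the first $n$ loci are neither separated by the cut nor hit by a mutation. Suppose a pattern on these loci has fewer than $T$ defects and frequency $g>0$. Its carriers have $W\ge S_n$, whatever their other strand. Counting intact copies in (1) gives $g\ge(1-\varepsilon)(1-n/L)^{M+1}gS_n/Z$, so

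$$Z\ge(1-\varepsilon)(1-n/L)^{M+1}S_n. \tag{2}$$

For $\varepsilon>0$ the perfect pattern is present. Thus (2) holds for every $n<L$, and passes to robust states. For any stationary state it holds when $n\le\min(\omega,L-1)$, by Lemma 1(a).

Under VB, take $n=\lfloor L/(M+2)\rfloor$ in (2) for the lower bound. The upper bound follows from Theorem 1 and $1/u\le L/M+1$.

Under VA, the upper bound is trivial if $\omega<n_0$. Otherwise it follows from (2) and Lemma 1(b). These also give $\lambda s=1+O(\sqrt u)$ for $0<\varepsilon\le u$, and hence in robust states. In a robust state, take $n=\omega+1$ in (2) and use $Z\le S_\omega$:

$$\lambda^{-\omega-1}\le s^{\omega+1}\le\frac{(M+1)(\omega+1)}{L}\,S_{\omega+1}=O\!\left(\frac{\ln L}{L}\right).$$

This is the lower bound. ∎

The theorem also holds for independent mutation at the same rate $u$, because $(1-u)^n\ge(1-n/L)^M$.

This proof uses the transmission of long intact stretches of a strand. Free recombination destroys them, and the VB life span then has a different order.

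**Theorem 3.** *Take free recombination, independent mutation and $T=1$. Let $u\to0$ with $R,b$ fixed and $uL$ bounded away from zero. Robust states exist under both strategies, and every robust state satisfies*

$$\text{VA}:\qquad \omega=\log_\lambda(1/u)+O(1),$$

$$\text{VB}:\qquad \frac{1}{u\,[\ln(1/u)+O(1)]}\le Z\le\omega\le\frac{1}{u\,[\ln(1/u)-O(\ln\ln(1/u))]} .$$

*The upper bounds hold for all stationary states.*

In a stationary state the loci beyond $\omega$ have no effect on $W$. When proving upper bounds we may discard them, and then $p(0)>0$ by Lemma 1(a). The next lemma takes the place of linkage equilibrium. Write $u'=u/(1-u)$.

**Lemma 2.** *In the setting of Theorem 3, let $p$ solve (1) with $p(0)>0$. Put*

$$Q_i=\max_{J\not\ni i}\,p(x_i=1\mid x=0\text{ on }J),\qquad l_t=\prod_{i\le t}(1-Q_i^2),\qquad F_i=\sum_{t=\max(i,R)}^{L}s^tl_t .$$

*Then $P(D>t)\ge l_t$, so that $Z\ge F_R$. Moreover,*

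$$l_R\ge(1-u)^R,\qquad l_{i-1}-l_i\le u'F_R\,\frac{l_i}{F_i}\quad(i>R). \tag{3}$$

*Proof.* Note that $Q_i<1$. For disjoint sets $J_1,J_2$, and independent strands $x,y$ of law $p$, let

$$E_t=\{x=0\text{ on }J_1,\ y=0\text{ on }J_2,\ D>t\}.$$

Given an admissible $y$, this event only asks $x$ to vanish on a certain set. So $P(x_j=1\mid y,E_t)\le Q_j$ for every $j$, and likewise with the strands exchanged. It follows that $P(E_{t+1}\mid E_t)\ge1-Q_{t+1}^2$. Hence $P(E_t)/l_t$ is nondecreasing in $t$. Taking $J_1,J_2$ empty gives the first claim.

Fix $i$, a set $J$ attaining $Q_i$, and a partition $J=J_1\cup J_2$. The mean $m_t=E[(x_i+y_i)/2\mid E_t]$ is at most $Q_i$. For $t\ge i$ the two bits cannot both be 1, so $P(x_i=1\mid E_t)\le Q_iP(y_i=0\mid E_t)$. Adding the symmetric inequality gives

$$m_t\le\frac{Q_i}{1+Q_i}=Q_i-\frac{Q_i^2}{1+Q_i}\qquad(t\ge i).$$

The law of a gamete conditioned to vanish on $J$ is a mixture over partitions and parental ages $t\ge R$, with weights proportional to $s^tP(E_t)$. By the monotonicity above, the ages $t\ge i$ carry a share at least $F_i/F_R$. The influx can only raise the conditional frequency of the wild allele. Therefore

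$$1-Q_i\ge(1-u)\left(1-Q_i+\frac{F_i}{F_R}\,\frac{Q_i^2}{1+Q_i}\right).$$

Equivalently, $Q_i^2/(1-Q_i^2)\le u'F_R/F_i$. For $i\le R$ this says $Q_i^2\le u$. For $i>R$ it is the second part of (3). ∎

*Proof of Theorem 3 under VA.* We have $F_R\le Z=1/b$ and $l_i/F_i\le s^{-i}\le\lambda^i$. So (3) gives

$$P(D>t)\ge l_t\ge1-O(u\lambda^t),$$

uniformly in $\varepsilon$. Letting $\varepsilon\to0$ proves the lower bound. The same estimate verifies the hypothesis of Lemma 1(b), both for $\varepsilon>0$ and for stationary states with $\omega\ge n_0$. This gives existence and the upper bound. ∎

*Proof of the lower bound under VB.* Let $\varepsilon>0$ and $C=u'F_R$. Let $j\ge R$ be the last index with $F_j\ge C$. For $R<i<j$ we have $l_i/F_i\le\ln(F_i/F_{i+1})$, and also $l_j/F_j\le1$. Summing (3),

$$l_R-l_j\le C\,[1+\ln(1/u')].$$

If $j<L$, then $l_j\le C+l_{j+1}\le C+F_{j+1}<2C$. If $j=L$, then $l_j\le F_R/(L-R+1)$. In either case

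$$(1-u)^R\le Z\left[u'\bigl(3+\ln(1/u')\bigr)+\frac1{L-R+1}\right].$$

This is the stated bound. It also keeps $v=1/(bZ)$ away from 1 for small $u$. Let $\varepsilon\to0$. ∎

The last bound is the hardest. At linkage equilibrium, its origin is the logarithmic divergence found in [9]. A death caused by the $k$-th locus from the end costs at most $k$ breeding seasons. To offset mutation, such deaths must have probability of order $u\omega/k$, and these probabilities add up to about $u\omega\ln\omega$. We prove a version of this count that allows arbitrary correlations. It follows a wild allele at the last locus back through its carriers, adapting the ancestral distribution of [11].

*Proof of the upper bound under VB.* Take $L=\omega$, and put

$$n=\omega-R+1,\qquad \Lambda=\ln n,\qquad k_i=\omega-i+1 .$$

If $un\Lambda<1$, the bound is immediate. By Theorem 1 we may thus assume

$$1/\Lambda\le un\le1. \tag{4}$$

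In particular $n\to\infty$ as $u\to0$. Below, $i$ ranges over the loci $i<\omega$, and $t$ over the ages $R\le t\le\omega$.

*Step 1: mixtures of product laws.* For a profile $q\in[0,1]^{\omega-1}$, let $\pi_q$ be the law of independent bits with means $q_i$. Draw two strands from $\pi_q$ and $\pi_{\tilde q}$, and put $h_i=q_i\tilde q_i$ and $\bar q=(q+\tilde q)/2$. From now on $l_t=\prod_{i\le t}(1-h_i)$ denotes the probability that they share no defect at a locus $i\le t$. Given this event, their gamete has law $\pi_{q'}$, where

$$q_i'=r_i+u(1-r_i),\qquad r_i=\bar q_i-c_i1_{\{i\le t\}},\qquad c_i=\frac{h_i(1-\bar q_i)}{1-h_i}.$$

Direct calculation gives

$$\frac{h_i}{2}\le c_i\le h_i,\qquad r_i\ge\frac12\max(q_i,\tilde q_i),\qquad 0\le\frac{\partial q_i'}{\partial q_i}\le\frac12. \tag{5}$$

Consider all representations of $p$ as a mixture of laws $\pi_q\otimes\delta_\xi$, where $\xi\in\{0,1\}$ is the last bit. The mixing measures form a nonempty, convex, weakly compact set. One generation maps this set continuously into itself: age $t$ gets weight $l_t$, except that age $\omega$ gets weight zero if both last bits are 1. The Schauder–Tychonoff theorem gives a fixed representation.

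Let $\Pi$ be its law of $q$, and $\alpha(q)$ the conditional probability that $\xi=0$. Put $\rho_t=2$ for $t\ge\omega-1$ and $\rho_t=1$ otherwise. For bounded $f\ge0$,

$$\int\alpha f\,d\Pi=\frac{1-u}{Z}\iint\alpha(q)\sum_t l_tf(q')\,d\Pi(q)\,d\Pi(\tilde q), \tag{6}$$

$$\int f\,d\Pi\ge\frac1Z\iint\sum_t\frac{l_tf(q')}{\rho_t}\,d\Pi(q)\,d\Pi(\tilde q). \tag{7}$$

Equation (6) holds because a carrier of the wild allele cannot die of the last locus. For (7), drop the parents of age $\omega$, and note that ages $\omega-1$ and $\omega$ have the same $l_t$ and $q'$.

*Step 2: the ancestral law.* Extend functions of the first $\omega-1$ bits to profiles by $H(q)=\pi_q(H)$, and define

$$\mathcal AH(q)=\frac{1-u}{Z}\int\sum_t l_tH(q')\,d\Pi(\tilde q).$$

Here $l_tH(q')$ is the expectation of $H(z)$ on the event that the strands share no defect up to $t$. So $\mathcal A$ acts on this finite-dimensional space and preserves the nonnegative nonincreasing functions.

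By (6), $\mathcal A$ also preserves $\int\alpha H\,d\Pi$. This functional gives positive weight to every pattern, since $p(0)>0$ and mutation can produce any pattern. The iterates $\mathcal A^k1$ are therefore bounded. A normalized limit point of their Cesàro means is a nonnegative nonincreasing $H$ with $\mathcal AH=H$ and $\int\alpha H\,d\Pi=1$.

Put $w_t=l_tH(q')$. Let $\mathbf E$ denote expectation under the probability law

$$\frac{1-u}{Z}\,\alpha(q)\,w_t\,d\Pi(q)\,d\Pi(\tilde q)$$

of $(q,\tilde q,t)$, and let $\|\cdot\|$ be its $L^2$ norm. This law has three properties.

- Both $q$ and $q'$ have law $\alpha H\,d\Pi$, by $\mathcal AH=H$ and (6).
- Given $(q,\tilde q)$, the age has weights $w_t$, which are nonincreasing in $t$. The conditional probability $\sigma$ of $t=\omega$ is therefore at most $1/n$. That of $t\ge i$ is at least $k_i\sigma$ for $i\ge R$.
- Given $t$ and the unordered pair of profiles, the order $(q,\tilde q)$ has probability $(1+\delta)/2$. Here $1+\delta=\alpha(q)/\bar\alpha$ and $\bar\alpha=(\alpha(q)+\alpha(\tilde q))/2$.

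Consequently, for bounded $f$,

$$\mathbf Ef(q')=\mathbf E\left[\frac{1+\delta}{2}f(q)+\frac{1-\delta}{2}f(\tilde q)\right]. \tag{8}$$

Symmetrizing in $q,\tilde q$ and applying (7) to $f=\alpha H$ gives $\mathbf E[\alpha(q')/(\bar\alpha\rho_t)]\le1-u$. Also $\mathbf E\ln\alpha(q')=\mathbf E\ln\alpha(q)$, and this is finite because $\alpha\ln\alpha$ and $H$ are bounded. Jensen's inequality now gives

$$\mathbf E\ln(1+\delta)\le-u+\mathbf E\ln\rho_t\le-u+2\,\mathbf E\sigma .$$

By the third property, the left side equals $\frac12\mathbf E[(1+\delta)\ln(1+\delta)+(1-\delta)\ln(1-\delta)]$, which is at least $\frac12\mathbf E\delta^2$. Thus

$$\mathbf E\sigma\ge u/2,\qquad \mathbf E\delta^2\le4/n. \tag{9}$$

*Step 3: estimates at one locus.* Put $\Delta_i=(q_i-\tilde q_i)/2$, and apply (8) to $f(q)=q_i+q_i^2$. The integrand on the right is

$$f(\bar q)+\Delta_i^2+\delta\Delta_i(1+2\bar q_i)\ge f(\bar q)+\tfrac12\Delta_i^2-\tfrac92\delta^2 .$$

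On the left, $f(q')\le f(\bar q)-c_i1_{\{i\le t\}}+3u$. By (4), (5) and (9), uniformly in $i$,

$$\mathbf E\Delta_i^2+\mathbf E[h_i1_{\{i\le t\}}]=O(1/n). \tag{10}$$

Next let $\beta_i(q)\in[0,1]$ be the relative decrease of $H(q)$ when $q_i$ is replaced by 1. As $H$ is affine in $q_i$, we have $\beta_i=-(1-q_i)\,\partial_i\ln H$. Since $\mathcal AH=H$, $\beta_i(q)$ is the conditional mean, given $q$, of the relative decrease of $w_t$ under the same replacement.

The function $w_t$ is also affine in $q_i$. Differentiating $\ln w_t$ and using (5), we find that its relative decrease is at most

$$\min\left(1,\ \tilde q_i+\frac{\beta_i(q')}{2(1-q_i')}\right)\le4q_i'+\tfrac12\beta_i(q').$$

For the last inequality, use $\tilde q_i\le2q_i'$ and treat $q_i'\le\frac12$ and $q_i'>\frac12$ separately.

Put $e_i(q)=(\beta_i(q)-8q_i)_+$. Since $q_i'-q_i\le u+|\Delta_i|$, we obtain

$$e_i(q)\le\mathbf E\left[\tfrac12e_i(q')+8(u+|\Delta_i|)\,\middle|\,q\right].$$

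The profiles $q$ and $q'$ have the same law, so

$$\|e_i(q')\|\le16(u+\|\Delta_i\|)=O(n^{-1/2}). \tag{11}$$

*Step 4: an individual dies only once.* For $i>R$, the difference $w_{i-1}-w_i$ is the expectation of $H(z)$ on the event that the first shared defect is at $i$. For $t\ge i$, this contains the event that $i$ is the only shared defect up to $t$. On the smaller event $z_i=1$, and the other bits are independent with means given by $q'$. Hence

$$w_t\,h_i\,(1-\beta_i(q'))\le w_{i-1}-w_i\qquad(t\ge i).$$

Put $\gamma_i=(i-R)/k_i$. There are $k_i$ ages $t\ge i$, and summation by parts gives $\sum_{i>R}(i-R)(w_{i-1}-w_i)\le\sum_tw_t$. Therefore

$$\mathbf E\Big[\sum_{R<i\le t}\gamma_ih_i(1-\beta_i(q'))\,\Big|\,q,\tilde q\Big]\le1. \tag{12}$$

*Step 5: a test function.* Set

$$I=\{i>R:\ k_i\ge\Lambda^{13}\},\qquad \eta=\Lambda^{-5},\qquad a=\Lambda^6/n,$$

$$Y(q)=\sum_{i\in I}\gamma_i\min(q_i,\eta),\qquad G=e^{-aY(\bar q)} .$$

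Since $\gamma_i=(n-k_i)/k_i$,

$$\Gamma:=\sum_{i\in I}\gamma_i=n\,(\Lambda-13\ln\Lambda+O(1)). \tag{13}$$

We claim that, for a constant $c>0$,

$$\mathbf EG\ge c\,un. \tag{14}$$

By (10) and the second property in Step 2, both $\mathbf E[\sigma h_i]$ and $\mathbf E[\sigma\Delta_i^2]$ are $O(1/(nk_i))$ for $i\in I$. Write $\mathbf E^\sigma[\,\cdot\,]=\mathbf E[\sigma\,\cdot\,]/\mathbf E\sigma$. From $\bar q_i^2=h_i+\Delta_i^2$, (9) and (4), we get $\mathbf E^\sigma\bar q_i^2=O(\Lambda/k_i)$. Thus

$$\mathbf E^\sigma Y(\bar q)=O\Big(n\sqrt\Lambda\sum_{k\ge\Lambda^{13}}k^{-3/2}\Big)=O(1/a).$$

By Jensen's inequality, $\mathbf EG\ge n\,\mathbf E[\sigma G]\ge n\,(\mathbf E\sigma)\,e^{-O(1)}$. With (9), this proves (14).

*Step 6: mutation against selection.* Let $X=Y(\bar q)-Y(r)\ge0$ be the loss through selection, and $U=Y(q')-Y(r)\ge0$ the gain through mutation. Apply (8) to $f=e^{-aY}$.

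The arithmetic–geometric mean inequality and the concavity of $Y$ show that the right integrand is at least $\sqrt{1-\delta^2}\,G\ge G-\delta^2$. By Taylor's formula, the left integrand is at most $G-aG(U-X)+\frac12a^2(U^2+X^2)$. With (9),

$$\mathbf E[GU]\le\mathbf E[GX]+\tfrac12a\,\mathbf E[U^2+X^2]+4\Lambda^{-6}. \tag{15}$$

For large $n$ we have $u\le\eta/2$. Each locus of $I$ with $\bar q_i\le\eta/2$ then contributes at least $\gamma_iu(1-\eta)$ to $U$. Hence

$$(1-\eta)u\Gamma-2uY(\bar q)/\eta\le U\le u\Gamma=O(\Lambda).$$

Since $GY(\bar q)\le1/a$,

$$\mathbf E[GU]\ge(1-\eta)\,u\Gamma\,\mathbf EG-2un/\Lambda. \tag{16}$$

A locus contributes to $X$ only if $i\le t$ and $r_i<\eta$. So (5) gives

$$X\le\sum_{i\in I}\gamma_i\hat h_i,\qquad \hat h_i=h_i\,1_{\{i\le t,\ q_i<2\eta,\ \tilde q_i<2\eta\}} .$$

By (10) and $\hat h_i\le4\eta^2$, we have $\|\hat h_i\|=O(\eta/\sqrt n)$. Therefore

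$$a\,\mathbf E[U^2+X^2]=O(a\Lambda^2+a\Gamma^2\eta^2/n)=O(\Lambda^{-2}). \tag{17}$$

Where $\hat h_i>0$ we have $q_i'\le3\eta$, so $\beta_i(q')\le24\eta+e_i(q')$. The weight $G\le1$ depends only on $(q,\tilde q)$. Thus (12), (11) and the Cauchy–Schwarz inequality give

$$(1-24\eta)\,\mathbf E[GX]\le\mathbf EG+\sum_{i\in I}\gamma_i\|\hat h_i\|\,\|e_i(q')\|=\mathbf EG+O(\Lambda^{-4}). \tag{18}$$

Insert (16)–(18) in (15) and divide by $\mathbf EG$. By (14) and (4), $\mathbf EG\ge c\,un\ge c/\Lambda$, so

$$u\Gamma\le1+O(1/\Lambda).$$

Finally, (4) gives $\Lambda=\ln(1/u)+O(\ln\ln(1/u))$. Together with (13), this yields

$$un\,[\ln(1/u)-O(\ln\ln(1/u))]\le1 .$$

Since $\omega=n+R-1$, the proof is complete. ∎

## V. Conclusions

The difference in life span observed in [1] is a difference in scaling law. With one crossover, a robust VB population lives through a fixed fraction of its genome, however long the genome is. A VA population lives through only about $\log_\lambda L$ loci, a number governed by its fertility and its age at maturity.

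The strategy also decides whether linkage matters. Under VA, one crossover and free recombination give the same life span to leading order. Under VB, at the same mutation rate, free recombination shortens life by a factor of order $\ln(1/u)$, so the asexual ceiling is not attained. In that case $Z/\omega\to1$ in robust states, which means that the rescaled survival curve becomes rectangular.

These results concern stationary states of infinite populations with long genomes. They do not cover convergence to those states, genetic drift, or the competition between the two varieties simulated in [1]. The exact constant in the linear law of Theorem 2 remains open.

## References

[1] J. S. Sá Martins and S. Cebrat, Theory Biosci. **119**, 156 (2000); arXiv:cond-mat/0002466.

[2] T. J. P. Penna, J. Stat. Phys. **78**, 1629 (1995).

[3] C. M. Piñol and R. Banzon, *The effect of limiting resources in aging populations*, arXiv:1011.6136.

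[4] A. Łaszkiewicz, S. Cebrat and D. Stauffer, *Scaling effects in the Penna ageing model*, arXiv:q-bio/0411051.

[5] R. M. C. de Almeida, S. Moss de Oliveira and T. J. P. Penna, Physica A **253**, 366 (1998).

[6] J. B. Coe and Y. Mao, Phys. Rev. E **67**, 061909 (2003).

[7] P. A. Abrams, Evolution **47**, 877 (1993).

[8] C. de Vries, M. Galipaud and H. Kokko, Peer Community J. **3**, e29 (2023).

[9] K. W. Wachter, S. N. Evans and D. Steinsaltz, Proc. Natl. Acad. Sci. USA **110**, 10141 (2013); arXiv:0807.0483.

[10] J. Hofbauer and K. Sigmund, *Evolutionary Games and Population Dynamics* (Cambridge University Press, 1998).

[11] J. Hermisson, O. Redner, H. Wagner and E. Baake, Theor. Popul. Biol. **62**, 9 (2002).

**Table I.** Life span of robust stationary states with recessive defects. Here $\lambda^{R-1}(\lambda-1)=b$. The corresponding upper bounds hold for every stationary state.

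| | VA | VB |
|---|---|---|
| One crossover, $M$ mutations, any $T$ | $\log_\lambda L+O(\ln\ln L)$ | $\Theta(L)$ |
| Free recombination, $T=1$ | $\log_\lambda(1/u)+O(1)$ | $\dfrac{1+o(1)}{u\ln(1/u)}$ |
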